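\documentclass[leqno]{amsart}
\usepackage{amsmath,amssymb}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}
\newcommand{\C}{{\bf C}}
\newcommand{\D}{{\bf D}}
\newcommand{\db}{\bar{\partial}}
\newcommand{\Trs}{{\rm Tr}_{\rm s}}
\newcommand{\trs}{{\rm tr}_{\rm s}}
\newcommand{\step}[1]{\par\noindent{\bf Step #1 }}

\begin{document}
\title{Singular varieties and analytic torsion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the cancellations in the heat supertrace underlying holomorphic analytic torsion
persist on projective varieties with arbitrary singularities, uniformly for varieties of bounded degree.
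The torsion zeta function extends to the closed right half-plane, and after the two classical
counterterms are removed the torsion diverges at most doubly logarithmically.
The proof rests on a $\lambda$-lemma for algebraic families of any dimension.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{sect:1}

Let ${\mathcal X}\subset{\bf P}^{M}$ be a projective variety and let $(\xi,h_{\xi})$ be a holomorphic
Hermitian vector bundle on ${\mathcal X}$. In local frames, $h_{\xi}$ is assumed to extend smoothly
to the ambient space. Let $\omega$ be the K\"ahler form given locally by $i\partial\db\phi$, where
$e^{-\phi}$ is a positively curved metric on ${\mathcal O}_{{\bf P}^{M}}(1)$.
Let $X\subset{\mathcal X}$ be an irreducible subvariety of dimension $n\geq1$ and of degree at most $d$.
{\em Nothing is assumed about the singularities of $X$ or the curvature of $\xi$.}
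For instance, $X$ may be ${\mathcal X}$ itself, or a component of any fiber of a degeneration with total
space ${\mathcal X}$.

On $X_{\rm reg}$, consider the square integrable $\xi$-valued $(n,q)$-forms with the maximal closed
extension of $\db$. By Pardon--Stern \cite{PS} and Ruppenthal \cite{Ru}, the corresponding complex of sheaves
is a fine resolution of ${\mathcal K}_{X}\otimes\xi$, where ${\mathcal K}_{X}$ is the direct image of the canonical
bundle of a resolution of $X$. Let $\square=\db\db^{*}+\db^{*}\db=\bigoplus_{q}\square_{q}$ be the Laplacian
of this Hilbert complex and let $N$ be multiplication by $q$ in bidegree $(n,q)$.
We shall see that $e^{-t\square}$ is of trace class. We put
$$
\theta(t)=\Trs[Ne^{-t\square}]=\sum_{q}(-1)^{q}q\,{\rm Tr}\,e^{-t\square_{q}},
\qquad
\chi(k)=\chi(X,{\mathcal K}_{X}\otimes\xi(k)),
$$
and we let $a=\chi'(0)$ be the linear coefficient of the Hilbert polynomial $\chi$.

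The analytic torsion of Ray--Singer \cite{RS} is obtained from the Mellin transform of $\theta$.
When $X$ is smooth, every term of $\theta(t)$ has order $t^{-n}$, and yet $\theta(t)=-a/t+b+O(t)$
by Bismut--Gillet--Soul\'e \cite{BGS}. The proof uses the local expansion of the heat kernel, which is
neither available at a singular point nor uniform in a degeneration.
Our main result is that the cancellation survives in both situations.

\begin{theorem}\label{thm:main}
There is a constant $C$, depending only on $({\mathcal X},\omega,\xi,h_{\xi})$ and $d$, with the following property.
For every $X$ there are at most $C$ positive numbers $t_{i}$ such that
\begin{equation}\label{eq:main}
\left|t\frac{d}{dt}\left(\theta(t)+\frac{a}{t}\right)\right|
\leq C\sum_{i}\frac{1}{1+(\log(t/t_{i}))^{2}}
\qquad(0<t\leq1).
\end{equation}
The function $\theta(t)+a/t$ and its total variation on $(0,1]$ are bounded independently of $X$.
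For each $X$ there is $b\in{\bf R}$ such that
$$
\theta(t)=-\frac{a}{t}+b+O\left(\frac{1}{|\log t|}\right)\qquad(t\to0).
$$
\end{theorem}

Let $\zeta(s)=\sum_{q}(-1)^{q}q\sum\lambda^{-s}$ for ${\rm Re}\,s\gg0$, where $\lambda$ runs over the nonzero
eigenvalues of $\square_{q}$. We define the {\em truncated analytic torsion} $\tau_{t}$ by
$$
\log\tau_{t}=-\int_{t}^{\infty}(\theta(u)-\theta(\infty))\,\frac{du}{u}.
$$

\begin{corollary}\label{cor:zeta}
The function $\zeta(s)+a/(s-1)$ extends holomorphically to ${\rm Re}\,s>0$ and continuously to ${\rm Re}\,s\geq0$.
One has $\zeta(0)=b-\theta(\infty)$ and $\zeta(s)=\zeta(0)+O(|s|\log(1/|s|))$ as $s\to0$. Moreover
$$
\log\tau_{t}=\frac{a}{t}+\zeta(0)\log t+O\left(\log(-\log t)\right)\qquad(t\to0).
$$
\end{corollary}

The pointwise cancellation in the local index theorem \cite{Pat}, \cite{Ge} also survives.
For an operator $T$ with smooth kernel, let $\trs[T]$ be the ${\rm End}(\xi)$-valued density obtained
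by restricting the kernel to the diagonal and taking the supertrace in the form factor.

\begin{theorem}\label{thm:index}
With constants independent of $X$, the following hold for $0<t\leq1$.
\begin{itemize}
\item[(1)] $\int_{X_{\rm reg}}|\trs[e^{-t\square}]|\leq C$.
\item[(2)] $\sum_{q}(-1)^{q}e^{-kqt}\,{\rm Tr}\,e^{-t\square_{q}}=\chi(k)+O(t)$ for each integer $k\geq0$.
\end{itemize}
In particular, the spectra of the $\square_{q}$ determine the Hilbert polynomial $\chi$.
\end{theorem}

On $\lambda(\xi)=\bigotimes_{q}(\det H^{q}(X,{\mathcal K}_{X}\otimes\xi))^{(-1)^{q}}$, we call
$\|\cdot\|_{t}^{2}=\tau_{t}\|\cdot\|_{L^{2}}^{2}$ the {\em truncated Quillen metric}.

\begin{theorem}\label{thm:quillen}
Let $\|\cdot\|_{t}$ and $\|\cdot\|'_{t}$ be associated with $(\omega,h_{\xi})$ and with another such pair
$(\omega',h'_{\xi})$.
\begin{itemize}
\item[(1)] $\log(\|\cdot\|'_{t}/\|\cdot\|_{t})$ is bounded as $t\to0$. Hence $b$ and $\zeta(0)$ do not depend on the metrics.
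\item[(2)] If $\omega'=\omega$ and if $h'_{\xi}=h_{\xi}$ at the points of ${\rm Sing}\,X$, the anomaly formula holds:
with $h_{u}=(1-u)h_{\xi}+uh'_{\xi}$,
$$
\lim_{t\to0}\log\frac{\|\cdot\|_{t}^{\prime\,2}}{\|\cdot\|_{t}^{2}}
=\int_{0}^{1}du\int_{X_{\rm reg}}{\rm Td}(TX,\omega)\,{\rm ch}(K_{X},\omega)\,
{\rm Tr}\left[h_{u}^{-1}\dot{h}_{u}\,e^{iR(h_{u})/2\pi}\right].
$$
\item[(3)] If ${\rm Sing}\,X$ is finite, there are $a',b'\in{\bf R}$ such that $e^{-a'/t}t^{-b'}\|\cdot\|_{t}^{2}$
converges to a metric on $\lambda(\xi)\otimes\lambda({\mathcal O}_{X})^{-{\rm rk}\,\xi}$.
\end{itemize}
\end{theorem}

We do not obtain an expansion of the $\log\log$ remainder in Corollary~\ref{cor:zeta}, so we stop short of defining
$\zeta'(0)$ for a general singular variety. Nor do we prove that the measures in Theorem~\ref{thm:index}~(1)
have only one limit point. See Sect.~\ref{sect:7}.

This work starts from a theorem of Yoshikawa \cite{Y1}, revised and extended in \cite{Y2}.
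For Nakano semi-positive $\xi$, he showed that the logarithm of the analytic torsion of the smooth fibers of a degeneration
has a logarithmic leading term followed by a $\log\log$ term. Like Bismut \cite{Bi}, he works with the immersion formula, and
no heat operator on the singular fiber occurs. Theorem~\ref{thm:main} treats the smooth and the singular fibers at once,
and the same two orders of growth appear in Corollary~\ref{cor:zeta}.
On singular varieties, Li--Tian \cite{LT} bounded the scalar heat kernel, and Br\"uning--Lesch \cite{BL} expanded the heat trace
of curves. For conical and iterated wedge metrics there is the theory of Cheeger \cite{Ch} and
Albin--Gell-Redman \cite{AG}, but the metric induced on a variety of dimension at least two is in general not of this type.
For the $K$-homology classes of $L^{2}$ Dolbeault complexes, see \cite{BP}, \cite{Lo}.

Our proof does not construct the heat kernel. Its geometric ingredient is the following theorem.
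Here $\D_{r}$ is the disc of radius $r$ in $\C$, $\D=\D_{1}$, and ``tangent'' refers to the Zariski tangent spaces of a reduced analytic set.

\begin{theorem}\label{thm:lambda}
Let $B$ be an irreducible affine variety and let ${\mathcal Z}\subset B\times\C^{m}$ be Zariski closed.
There are a dense Zariski open subset $B^{o}\subset B$ and constants $C_{l}$ with the following property.
For every holomorphic map $g\colon\D^{l}\to B^{o}$, there is a continuous map
$w\colon\D_{1/2}^{l}\times\D^{m}\to\C^{m}$ such that
$$
|w|\leq C_{l},\qquad|\db w|\leq C_{l}\quad\text{in the sense of distributions},
$$
and such that $\partial/\partial\tau_{1}+\sum_{j}w_{j}\,\partial/\partial x_{j}$ is tangent to
$g^{*}{\mathcal Z}=\{(\tau,x);\,(g(\tau),x)\in{\mathcal Z}\}$.
\end{theorem}

For $m=1$ this is an infinitesimal form of the extended $\lambda$-lemma \cite{BR}, \cite{Sl}.
In general it is a counterpart of the Lipschitz equisingularity of Mostowski \cite{Mo} and Parusi\'nski \cite{Pa}.
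We control only $\db w$, and in return the bound is in terms of the Kobayashi metric of $B^{o}$.
Such a bound is false for the Lipschitz constant (Example~\ref{ex:node}).
The induction by slices is inspired by Halupczok \cite{Ha}, and the use of hyperbolic geometry by Binyamini--Novikov \cite{BN}.

The other theorems are deduced as follows. Magnify $X$ at a point $y$ by a complex factor $1/s$, where $|s|^{2}=t$.
Theorem~\ref{thm:lambda}, applied to the family with parameters $(s,y)$, gives almost holomorphic vector fields on the magnified variety
that are close to translations and dilations. By an argument which takes the place of Getzler's rescaling \cite{Ge},
each such field contributes a small factor to the heat supertrace.
The product of these factors is a Poincar\'e volume form, whose mass is bounded by the Gauss--Bonnet formula.
The translations give Theorem~\ref{thm:index}, and adding the dilation gives Theorem~\ref{thm:main}.

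Theorem~\ref{thm:lambda} is proved in Sect.~\ref{sect:2} and the cancellation estimate in Sect.~\ref{sect:3}.
We combine them for smooth affine varieties in Sect.~\ref{sect:4} and pass to singular varieties in Sect.~\ref{sect:5}.
The proofs of the main results are completed in Sect.~\ref{sect:6}. Sect.~\ref{sect:7} contains examples and questions.

{\bf Notation }
The letters $C$ and $c$ denote large and small positive constants, which may change from line to line.
For a Hermitian norm $\|\cdot\|$ on $\C^{r}$, we write $\det\|\cdot\|^{2}$ for the determinant of its Gram matrix.

\section{A $\lambda$-lemma for algebraic families}\label{sect:2}

In this section, vectors and the coefficient vectors of polynomials carry the maximum norm.

\subsection{Special points of a polynomial}
Let $F$ be a polynomial on $\C^{e}$ of degree at most $D$. We call $F$ {\em rigid} if $\partial_{v}F\not\equiv0$ for all $v\neq0$.
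In the manner of Boardman \cite{Bo}, put ${\mathcal P}_{0}=\{F\}$, and let ${\mathcal P}_{j+1}$ consist of ${\mathcal P}_{j}$
and all minors, of all sizes, of the Jacobian matrix of ${\mathcal P}_{j}$.
Let $S(F)$ be the finite set of points at which some $e$ members of ${\mathcal P}_{(e+1)D}$ vanish with independent differentials.

\begin{lemma}\label{lem:special}
Let $\deg F_{\nu}\leq D$. If $c_{\nu}F_{\nu}(x_{\nu}+r_{\nu}\,\cdot\,)$ converges to a rigid polynomial,
where $c_{\nu}\in\C^{*}$ and $r_{\nu}>0$, then ${\rm dist}(x_{\nu},S(F_{\nu}))=O(r_{\nu})$.
\end{lemma}

\begin{proof}
Each member of ${\mathcal P}_{j}$ is a universal differential polynomial in $F$, homogeneous both in $F$ and in the number of derivatives.
So $S$ is compatible with translations, dilations and scalar multiples. Since a nondegenerate zero persists under perturbation,
it suffices to prove $S(F)\neq\emptyset$ for rigid $F$.

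Suppose that $g_{1},\ldots,g_{i}\in{\mathcal P}_{(i+1)D}$ vanish on an affine subspace $L$ of codimension $i<e$, and that some $i\times i$ minor
of their Jacobian matrix is a nonzero constant on $L$. This is vacuous for $i=0$.
Border this minor by one more column and by the row of derivatives of an arbitrary function.
We get $e-i$ derivations annihilating $g_{1},\ldots,g_{i}$. Along $L$ they are constant vector fields spanning the direction of $L$.

Some partial derivative $\partial^{\alpha}F$ is nonconstant on $L$. Otherwise $F$ would have the same Taylor coefficients at all points of $L$
and would not be rigid. Applying fewer than $D$ of our derivations to $\partial^{\alpha}F$, we get
$g_{i+1}\in{\mathcal P}_{(i+2)D}$ whose restriction to $L$ has degree one. Then $g_{1},\ldots,g_{i+1}$ and $L\cap\{g_{i+1}=0\}$
satisfy the same hypothesis. At $i=e$ we reach a point of $S(F)$.
\end{proof}

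\subsection{Slowly varying functions}
Let $u$ be a nowhere vanishing holomorphic function on a polydisc centered at $0$. We call $u$ {\em $\epsilon$-slow} if
$$
|\log(u/u(0))|\leq\epsilon\,\bigl(1+\bigl|\log|u(0)|\bigr|\bigr),
$$
where the logarithm vanishes at $0$. Then $u^{j}$ is $|j|\epsilon$-slow. For $\epsilon\leq1/2$, the definition gives:
\begin{itemize}
\item[(S1)] If $|u(0)|\leq1$, then $|u-u(0)|\leq C\epsilon$.
\item[(S2)] If $|u|\leq A$ at one point, then $|u|\leq C(A)$ everywhere.
\end{itemize}
A function on $\D^{l}$ omitting $0$ and $1$ satisfies Landau's inequality $|du/u|\leq C(1+|\log|u||)$ on $\D_{1/2}^{l}$.
Integrating along radii, we see that it is $\epsilon$-slow on a polydisc whose radius depends only on $\epsilon$ and $l$.

\subsection{Proof of Theorem~\ref{thm:lambda}}
We use induction on $m$. For $m=0$, choose $B^{o}$ inside ${\mathcal Z}$ or disjoint from it. Let $m\geq1$.
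We may shrink $B$ and replace it by a finite \'etale cover, since maps from a polydisc lift.
It is enough to construct $w$ on $\D_{c}^{l}\times\D^{m}$ for some $c$ independent of $g$,
because we can then recenter $g$ and use a fixed partition of unity in $\tau$.

\step{1}
Let ${\mathcal A}\cong\C^{m^{2}}$ be the space of affine maps $a(x')=a_{0}+a_{1}x'$ from $\C^{m-1}$ to $\C^{m}$.
Apply the induction hypothesis to the family of slices
$$
{\mathcal Z}'=\{(b,a,x');\,(b,a(x'))\in{\mathcal Z}\}\subset(B\times{\mathcal A})\times\C^{m-1}.
$$
We may take the resulting open set to be $\{\delta(b,a)\neq0\}$. Let $D=\deg_{a}\delta$, and
shrink $B$ so that $\delta(b,\cdot)\not\equiv0$ for all $b$.
The sets $S(\delta(b,\cdot))$ are the fibers of finitely many varieties \'etale over $B$. So we may assume that their
$a_{0}$-components are among the values of distinct regular maps $p_{0},\ldots,p_{I}\colon B\to\C^{m}$, where $p_{0}=0$.
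Put $\delta_{b,x,r}(a)=\delta(b,x+ra)$.

Let ${\mathcal U}$ be the compact set of invertible affine maps
$A(z,x')=(z,0)+a_{1}(x'-x'_{0})$ of $\C\times\C^{m-1}$, where $|x'_{0}|\leq1/4$ and $a_{1}$ lies in a small closed ball
around the standard inclusion of $\C^{m-1}$. We claim that there is $c_{1}>0$ such that
\begin{equation}\label{eq:slice}
0<r\leq c_{1}\min_{i}|x-p_{i}(b)|
\quad\Longrightarrow\quad
\max_{A\in{\mathcal U}}|\delta_{b,x,r}(A(0,\cdot))|\geq c_{1}|\delta_{b,x,r}|.
\end{equation}
If not, there is a sequence $(b,x,r)$ with $\min_{i}|x-p_{i}(b)|/r\to\infty$ along which $\delta_{b,x,r}/|\delta_{b,x,r}|$
tends to a polynomial $F\neq0$ vanishing at all the $A(0,\cdot)$. These maps are Zariski dense in the irreducible hypersurface
$\det(a_{0},a_{1})=0$. Hence the determinant divides $F$. The determinant is rigid, and a translation invariance of $F$ would pass to its factors.
So $F$ is rigid, which contradicts Lemma~\ref{lem:special}.

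\step{2}
Write $\delta(b,p_{i}(b)+\rho a)=\sum_{\alpha}c_{i\alpha}(b)\rho^{|\alpha|}a^{\alpha}$, omitting the terms that vanish identically.
Let $\Sigma$ be the finite set consisting of
\begin{itemize}
\item the function $1$ and the coordinates of the $p_{i}-p_{j}$ that are not identically zero;
\item a root of $c_{i\beta}/c_{i\alpha}$ of order $\max(1,|\alpha|-|\beta|)$, for all $i$ and all $|\alpha|\geq|\beta|$.
\end{itemize}
After a further cover and shrinking, all $c_{i\alpha}$ and all $\sigma\in\Sigma$ are units, and
$\sigma/\sigma'$ omits $1$ whenever $\sigma\neq\sigma'$. This defines $B^{o}$.

Given $g$, we regard functions on $B^{o}$ as functions of $\tau$. Let $\epsilon>0$ be a small constant, to be fixed in Step 3.
Choose $c$ such that all $\sigma/\sigma'$ are $\epsilon$-slow on $\D_{2c}^{l}$.
Put $\lambda_{\sigma}=\log|\sigma(0)|$ and $\ell_{\sigma}=\log(\sigma/\sigma(0))\in H^{\infty}(\D_{2c}^{l})$. Then
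$\|\ell_{\sigma}-\ell_{\sigma'}\|_{\infty}\leq\epsilon(1+|\lambda_{\sigma}-\lambda_{\sigma'}|)$.
Take a maximal subset of $\Sigma$ which contains $1$ and on which the $\lambda_{\sigma}$ are $1$-separated.
Interpolate $\lambda_{\sigma}\mapsto\ell_{\sigma}$ linearly on this subset, and extend by constants.
We get a $2\epsilon$-Lipschitz map $\ell\colon{\bf R}\to H^{\infty}(\D_{2c}^{l})$ with $\ell(0)=0$ and
$$
\|\ell(\lambda)-\ell_{\sigma}\|_{\infty}\leq4\epsilon(1+|\lambda-\lambda_{\sigma}|)\qquad(\sigma\in\Sigma).
$$
For integers $\nu\geq0$, define $\rho_{\nu}=\exp(-\nu+\ell(-\nu))$. Then $\rho_{0}=1$, all $\rho_{\nu}/\sigma$ and
$\rho_{\nu}/\rho_{\nu'}$ are $4\epsilon$-slow, and $1/3\leq|\rho_{\nu+1}/\rho_{\nu}|\leq1/2$ for small $\epsilon$.

Put $\delta_{i\nu}(\tau)=\delta_{g(\tau),p_{i}(\tau),\rho_{\nu}(\tau)}$. By the choice of $\Sigma$, the ratio of any two of its coefficients is
$4(D+1)\epsilon$-slow. Divide $\delta_{i\nu}(\tau)$ by the coefficient which is largest at $\tau=0$.
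By (S1), {\em the resulting polynomial varies by at most $C\epsilon$ on $\D_{2c}^{l}$}, where $C$ depends only on $D$.

\step{3}
On $\D_{c}^{l}\times\D^{m}$, put $\varrho(\tau,x)=\min_{i}|x-p_{i}(\tau)|\leq1$.
Only those $p_{i}$ which have norm at most $2$ somewhere are relevant. They are bounded on $\D_{2c}^{l}$ by (S2), so $\varrho$ is Lipschitz.

Fix $(\tau_{0},x_{0})$ with $\varrho_{0}=\varrho(\tau_{0},x_{0})>0$. Choose $i$ realizing the minimum and $\nu$ with
$\varrho_{0}\leq|\rho_{\nu}(\tau_{0})|\leq3\varrho_{0}$. Let $A$ be given by \eqref{eq:slice} for $b=g(\tau_{0})$, $x=x_{0}$ and $r=c_{1}\varrho_{0}$. Put
$$
A_{*}(z,x')=\frac{x_{0}-p_{i}(\tau_{0})+rA(c_{2}z,x')}{\rho_{\nu}(\tau_{0})}.
$$
The polynomials $\delta_{b,x_{0},r}$ and $\delta_{i\nu}(\tau_{0})$ differ by a change of variables in a fixed compact set, so their norms are comparable.
Hence there are $c_{2},c_{3}>0$, independent of $g$ and $\epsilon$, such that
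$$
|\delta_{i\nu}(\tau_{0})(A_{*}(z,\cdot))|\geq c_{3}|\delta_{i\nu}(\tau_{0})|\qquad(z\in\D).
$$
Also $A_{*}$ lies in a fixed compact set of invertible maps. By Step 2 we can now fix $\epsilon$ so that
$\delta_{i\nu}(\tau)(A_{*}(z,\cdot))\neq0$ for all $(\tau,z)\in\D_{2c}^{l}\times\D$.

The induction hypothesis therefore applies to $g'(\tau,z)=(g(\tau),p_{i}+\rho_{\nu}A_{*}(z,\cdot))$, and gives a field $w'$ on
$\D_{c}^{l}\times\D_{1/2}\times\D^{m-1}$. The change of variables $x=p_{i}(\tau)+\rho_{\nu}(\tau)A_{*}(z,x')$ identifies
$g^{\prime*}{\mathcal Z}'$ with $g^{*}{\mathcal Z}$. It carries $\partial_{\tau_{1}}+w'$ to $\partial_{\tau_{1}}+w_{*}$, where
$$
w_{*}=P_{i\nu}+\rho_{\nu}\,dA_{*}(0,w'),
\qquad
P_{i\nu}=\partial_{\tau_{1}}p_{i}+(\partial_{\tau_{1}}\log\rho_{\nu})(x-p_{i}).
$$
The functions $p_{i}$ and $\rho_{\nu}$ have bounded derivatives on $\D_{c}^{l}$. So for some $c_{4}>0$,
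the field $w_{*}$ is defined on the ball of radius $c_{4}\varrho_{0}$ around $(\tau_{0},x_{0})$ in $\D_{c}^{l}\times\D^{m}$.
On this ball the holomorphic functions $z$ and $x'$ of $(\tau,x)$ have derivatives $O(1/\varrho_{0})$. Therefore
\begin{equation}\label{eq:local}
|w_{*}-P_{i\nu}|\leq C\varrho,\qquad|\db w_{*}|\leq C.
\end{equation}

\step{4}
Take $c_{4}$ small, and suppose that two such balls, with indices $(i,\nu)$ and $(j,\nu')$, meet.
Then $(\rho_{\nu'}/\rho_{\nu})^{\pm1}$ and $(p_{j}-p_{i})/\rho_{\nu}$ are bounded at one point, and hence on $\D_{2c}^{l}$ by (S2).
By Cauchy's estimate,
$$
P_{j\nu'}-P_{i\nu}=\rho_{\nu}\,\partial_{\tau_{1}}\frac{p_{j}-p_{i}}{\rho_{\nu}}
+\Bigl(\partial_{\tau_{1}}\log\frac{\rho_{\nu'}}{\rho_{\nu}}\Bigr)(x-p_{j})=O(\varrho)
$$
on the intersection. By \eqref{eq:local}, the two fields $w_{*}$ differ there by $O(\varrho)$.

Glue the fields $w_{*}$ by a Whitney partition of unity on $\{\varrho>0\}$, with bounded multiplicity and with gradients $O(1/\varrho)$.
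The result $w$ has the required tangency and satisfies $|\db w|\leq C$.
Since $|\partial_{\tau_{1}}\log\rho_{\nu}|\leq C\nu$ and $|\rho_{\nu}|\leq2^{-\nu}$, we have
$|w-\partial_{\tau_{1}}p_{i}|\leq C\varrho(1+|\log\varrho|)$ for the nearest $p_{i}$.
So $w$ is bounded, and it extends continuously by $\partial_{\tau_{1}}p_{i}$ to the graphs of the $p_{i}$, which are disjoint.
The bound on $\db w$ extends across these complex submanifolds because $w$ is bounded.
Finally, we may have shrunk $B^{o}$ so that each graph is contained in ${\mathcal Z}$ or is disjoint from it.
Then tangency also holds on the graphs. \qed

\medskip
If $w$ is continuous and $|\db w|\leq C$, the same is true of its restriction to any complex submanifold, as one sees by mollifying $w$.

\section{Almost holomorphic sections and cancellation}\label{sect:3}

\subsection{Set up}
Let $Z\subset\C^{M}$ be a smooth irreducible closed subvariety of dimension $n$ and degree at most $d$, and put $\Omega=Z\cap\D^{M}$.
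Let ${\mathcal T}\subset\Omega\times\C^{r}$ be a holomorphic subbundle. In this section $\xi$ is a trivial bundle on $\Omega$.
We are given a Hermitian metric on $\Omega$, Hermitian metrics $h_{\xi}$ on $\xi$ and $H$ on ${\mathcal T}$, all within a factor $A$ of the Euclidean ones,
and a Hermitian form $P$ on ${\mathcal T}\otimes\xi$ of norm at most $A$.

Regard $P$ as an endomorphism, and extend it as a derivation in $\Lambda{\mathcal T}$ to the graded bundle
${\mathcal S}=K_{\Omega}\otimes\xi\otimes\Lambda{\mathcal T}$.
Let ${\mathcal L}$ be the self-adjoint operator defined by the closure of the form
$$
\|\db u\|^{2}+(Pu,u),\qquad u\in C_{0}^{\infty}(\Omega,{\mathcal S}),
$$
and let ${\mathcal D}$ be the form domain. Constants in this section depend only on $M$, $d$, $r$, $A$ and ${\rm rk}\,\xi$.

\subsection{Two estimates for traces}

\begin{lemma}\label{lem:weyl}
The inclusion $\iota\colon{\mathcal D}\to L^{2}$ has bounded Schatten norm of order $2p$, where $p=2M+2$.
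\end{lemma}

\begin{proof}
Since ${\mathcal S}$ is a holomorphic subbundle of a sum of copies of $K_{\Omega}$, we may assume that ${\mathcal S}=K_{\Omega}$
and that the metric is Euclidean. For an integer $k\geq1$, put $W_{y}=(1+|x-y|^{2})^{-k}$.
The space $V_{k}$ of holomorphic $n$-forms on $Z$ that are square integrable against $W_{y}$ does not depend on $y$.
It is the space of sections of $K\otimes{\mathcal O}(k)$ on a resolution of the projective closure of $Z$.
A generic projection to a hypersurface of degree at most $d$ in ${\bf P}^{n+1}$ embeds it in the sections of the $k$-th twist of the dualizing sheaf.
Hence $\dim V_{k}\leq Ck^{M+1}$.

Let $y$ run over the $O(k^{M})$ points of the lattice $k^{-1/2}{\bf Z}[i]^{M}$ in $\D_{2}^{M}$.
On $\Omega$ we have $c\leq\sum_{y}W_{y}\leq C$. The curvature of $W_{y}$ is positive on the Stein manifold $Z$, and is at least $ck$ on $\Omega$.
If $u\in{\mathcal D}$ is orthogonal to $V_{k}$ in $L^{2}(W_{y})$, it is the minimal solution of its own $\db$-equation.
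H\"ormander's estimate \cite[VIII, Th.\,6.1]{De} then gives
$$
\int|u|^{2}W_{y}\leq\frac{C}{k}\int|\db u|^{2}W_{y}.
$$
Summing over $y$, we get $\|u\|^{2}\leq Ck^{-1}\|\db u\|^{2}$ on a subspace of codimension $O(k^{2M+1})$.
The min-max principle gives the lemma.
\end{proof}

\begin{lemma}\label{lem:smooth}
Let $\eta$ range over a compact box. Let $m_{\eta}$ be uniformly positive endomorphisms of ${\mathcal S}$, smooth in $\eta$ with values in $L^{\infty}$.
Let $q_{\eta}$ be a smooth family of bounded Hermitian forms on ${\mathcal D}$ such that $q_{\eta}+C_{0}(m_{\eta}\cdot,\cdot)$ is uniformly coercive.
Let ${\mathcal L}_{\eta}$ be the operator of $q_{\eta}$ for the inner product $(m_{\eta}\cdot,\cdot)$, and let $f$ be a Schwartz function on $[-C_{0},\infty)$.
Then $f({\mathcal L}_{\eta})$ is a smooth family of trace class operators. Its derivatives are bounded in terms of the bounds in these hypotheses
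and of seminorms of $f$.
\end{lemma}

\begin{proof}
Let $G_{\eta}$ be the bounded operator on ${\mathcal D}$ representing the coercive form. The self-adjoint operator
$R_{\eta}=m_{\eta}^{1/2}\iota G_{\eta}^{-1}\iota^{*}m_{\eta}^{1/2}$ is conjugate to $({\mathcal L}_{\eta}+C_{0})^{-1}$ by $m_{\eta}^{1/2}$.
By Lemma~\ref{lem:weyl} it is smooth in $\eta$ in the Schatten class of order $p$.
Now $f({\mathcal L}_{\eta})$ is conjugate to $R_{\eta}^{p}\,g(R_{\eta})$ for some $g\in C_{0}^{\infty}({\bf R})$.
By Duhamel's formula, the $j$-th derivatives of $e^{iuR_{\eta}}$ in $\eta$ have norm $O((1+|u|)^{j})$.
By Fourier inversion, $g(R_{\eta})$ is smooth in the operator norm.
\end{proof}

\subsection{The cancellation estimate}
Let $\langle\cdot,\cdot\rangle$ be an inner product on $\C^{r}$ within a factor $A$ of the standard one, with norm $|\cdot|$.
Let $\|\cdot\|$ be any Hermitian norm on $\C^{r}$, and let $\|\cdot\|_{0}$ be a norm with $\|\cdot\|_{0}\leq A\min(|\cdot|,\|\cdot\|)$.

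\begin{proposition}\label{prop:cancel}
Assume the following.
\begin{itemize}
\item[(a)] $|H(u,v)-\langle u,v\rangle|+|P(u,v)|\leq A\|u\|_{0}\|v\|_{0}$ for $u,v\in{\mathcal T}$, where $P(u,v)$ is viewed as a form on $\xi$.
\item[(b)] For every $v\in\C^{r}$, there is a continuous section $e$ of ${\mathcal T}$ such that $|e-v|+|\db e|\leq A\|v\|$ on $\Omega$.
\end{itemize}
Then, with $C$ proportional to a seminorm of $f$,
\begin{equation}\label{eq:cancel}
\int_{\Omega}|\trs[f({\mathcal L})]|\leq C\det\|\cdot\|^{2}.
\end{equation}
If ${\mathcal L}^{\psi}$ is obtained by multiplying both $h_{\xi}$ and $P$ by $e^{-\psi}$, where $|\psi|\leq A$, then
\begin{equation}\label{eq:cancel2}
\int_{\Omega}|\trs[f({\mathcal L}^{\psi})]-\trs[f({\mathcal L})]|\leq C\sup|\psi|\cdot\det\|\cdot\|^{2}.
\end{equation}
\end{proposition}

\begin{proof}
{\bf Step 1 }
Let $v_{1},\ldots,v_{r}$ be an orthonormal basis diagonalizing $\|\cdot\|$, and put $\varepsilon_{j}=\|v_{j}\|$.
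Let $\varepsilon_{1},\ldots,\varepsilon_{k}$ be those that do not exceed a small constant $\varepsilon_{0}$.
Then $\prod_{j\leq k}\varepsilon_{j}^{2}\leq C\det\|\cdot\|^{2}$. In what follows, $i,j\leq k$.

Let $e'_{j}$ be the section given by (b) for $v_{j}$, and let $G_{ij}=\langle e'_{j},v_{i}\rangle$.
The $j$-th columns of $G-1$ and of $\db G$ are $O(\varepsilon_{j})$. Hence so are those of $G^{-1}-1$ and of $\db G^{-1}$.
The sections $e_{j}=\sum_{i}e'_{i}(G^{-1})_{ij}$ therefore satisfy
$$
\langle e_{j},v_{i}\rangle=\delta_{ij},\qquad|e_{j}-v_{j}|+|\db e_{j}|+\|e_{j}\|_{0}\leq C\varepsilon_{j}.
$$
Let ${\mathcal V}\subset{\mathcal T}$ be the holomorphic subbundle of vectors orthogonal to $v_{1},\ldots,v_{k}$.
Then $\db e_{j}$ takes values in ${\mathcal V}$. Since $e_{j}-v_{j}$ is orthogonal to all the $v_{i}$, (a) gives, for $v\in{\mathcal V}$,
\begin{equation}\label{eq:entries}
\begin{aligned}
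|H(e_{i},e_{j})-\delta_{ij}|+|P(e_{i},e_{j})|&\leq C\varepsilon_{i}\varepsilon_{j},\\
|H(e_{j},v)|+|P(e_{j},v)|&\leq C\varepsilon_{j}|v|.
\end{aligned}
\end{equation}
We identify ${\mathcal T}$ with $\C^{k}\oplus{\mathcal V}$ by means of the $e_{j}$. This identification and its inverse are bounded and have bounded $\db$.
So it preserves the compactly supported sections with $u,\db u\in L^{2}$, and hence the form domain.
The operator $\db$ of ${\mathcal S}$ becomes $\db+\sum_{j}(\db e_{j})\wedge\iota_{j}$, where $\iota_{j}$ is contraction in the $j$-th factor of $\C^{k}$.

\step{2}
For $\eta\in[-\varepsilon_{0},\varepsilon_{0}]^{k}$, we deform these data on the fixed bundle $\C^{k}\oplus{\mathcal V}$ as follows.
\begin{itemize}
\item Multiply $\db e_{j}$, $H(e_{j},v)$ and $P(e_{j},v)$ by $\eta_{j}/\varepsilon_{j}$.
\item Multiply $H(e_{i},e_{j})-\delta_{ij}$ and $P(e_{i},e_{j})$ by $\eta_{i}\eta_{j}/\varepsilon_{i}\varepsilon_{j}$.
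\item Keep $H$ and $P$ on ${\mathcal V}$, the metric $h_{\xi}$, and the metric of $\Omega$.
\end{itemize}
By \eqref{eq:entries}, if $\varepsilon_{0}$ is small, the resulting family ${\mathcal L}_{\eta}$ satisfies the hypotheses of Lemma~\ref{lem:smooth}
with uniform bounds. So $\Xi(\eta)=\trs[f({\mathcal L}_{\eta})]$ is a smooth $L^{1}$-valued function with bounded derivatives.

The reflection in the $j$-th factor of $\C^{k}$ shows that $\Xi$ is even in $\eta_{j}$.
When $\eta_{j}=0$, this factor splits off from all the data. Then ${\mathcal L}_{\eta}$ is the sum of two copies of one operator with opposite gradings,
so $\Xi=0$. Taylor's formula in each variable gives $\|\Xi(\eta)\|_{L^{1}}\leq C\prod_{j}\eta_{j}^{2}$.
At $\eta=(\varepsilon_{1},\ldots,\varepsilon_{k})$, this is \eqref{eq:cancel}.

For \eqref{eq:cancel2}, insert the weight $\exp(-\kappa\psi/\sup|\psi|)$ with an additional parameter $\kappa\in[0,A]$.
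The same argument applies to $\partial\Xi/\partial\kappa$, and we integrate from $0$ to $\sup|\psi|$.
\end{proof}

\section{Uniform estimates for smooth affine varieties}\label{sect:4}

\subsection{Set up}
Let $\phi$ be a smooth strictly plurisubharmonic function on $\C^{M}$ and put $\omega=i\partial\db\phi$.
Let $(\xi,h_{\xi})$ be given on a closed subvariety of $\C^{M}$, and let $Z$ be a {\em smooth} irreducible closed subvariety of it,
of degree at most $d$. Fix a compact set $K\subset\C^{M}$ and a compact neighborhood $K'$ of $K$.
Constants do not depend on $Z$. They depend on the metrics only through positive lower bounds and bounds for finitely many derivatives near $K'$.

For a real function $\psi$, let $\square^{\psi}$ be the Laplacian of the maximal $\db$-complex of $(n,q)$-forms on $Z$ for the metric $h_{\xi}e^{-\psi}$,
and let $\square=\square^{0}$. The K\"ahler metric identifies $(n,q)$-forms with sections of the holomorphic bundle $K_{Z}\otimes\xi\otimes\Lambda^{q}TZ$.
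We denote the $\db$-operator of this bundle by $\bar{\nabla}$, to distinguish it from the differential $\db$ of the complex.
The Bochner--Kodaira--Nakano identity \cite[VII]{De} reads
\begin{equation}\label{eq:BKN}
\square^{\psi}=\bar{\nabla}^{*}\bar{\nabla}+R^{\xi}+R^{\psi},\qquad R^{\phi}=N.
\end{equation}
Here the adjoint is taken for $h_{\xi}e^{-\psi}$, and $R^{\xi}$, $R^{\psi}$ are the derivations defined by the Nakano curvature form of $h_{\xi}$
and by the Levi form of $\psi$.

We fix a small $c_{0}>0$ and call $f$ {\em admissible} if
$$
f(\lambda)=\int\varphi(u)\cos(u\sqrt{\lambda})\,du,\qquad\varphi\in C_{0}^{\infty}((-c_{0},c_{0})).
$$
By the finite propagation speed of waves, the kernels of $f(t\square)$, $f'(t\square)$ and $f''(t\square)$ near a point
depend only on the differential operator within distance $O(c_{0}\sqrt{t})$ of the point, and not on its semibounded self-adjoint realization.
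The same is true after adding symmetric terms of lower order. In all estimates involving $f$, the constant is proportional to a fixed $C^{j}$-norm of $\varphi$.

For $k\in{\bf R}$, we put
$$
\mu_{t}(k)=\trs[f(t\square^{k\phi})],
\qquad
\gamma_{t}=\frac{t}{2}\,\trs[(\db\db^{*}-\db^{*}\db)f''(t\square)]+\frac{1}{t}\frac{\partial\mu_{t}}{\partial k}(0).
$$

\begin{proposition}\label{prop:affine}
There is $t_{0}>0$ such that the following hold for admissible $f$ and $0<t\leq t_{0}$, the integrals being over $Z\cap K$.
\begin{itemize}
\item[(1)] The trace density of $f(t\square)$ has mass at most $Ct^{-M}$. For $k$ in a fixed interval,
$\int|\partial_{k}^{j}\mu_{t}(k)|\leq C_{j}t^{j-M}$.
\item[(2)] $\int|\mu_{t}(0)|\leq C$.
\item[(3)] $\int|\trs[f(t\square^{\psi})]-\trs[f(t(\square+R^{\psi}))]|\leq Ct\|\psi\|_{C^{2}}$ for $\psi$ in a bounded subset of $C^{2}$ near $K'$.
\item[(4)] $\int|\gamma_{t}|\leq C\varpi(t)$, where $\varpi(t)=\sum_{i}(1+(\log(t/t_{i}))^{2})^{-1}$.
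The numbers $t_{i}>0$ depend only on $Z$, there are at most $C$ of them, and $t_{1}=1$.
\end{itemize}
\end{proposition}

\subsection{Vector fields on the magnified varieties}
For $(s,y)\in\C^{*}\times\C^{M}$, put $\Omega_{s,y}=\{x\in\D^{M};\,y+sx\in Z\}$.

\begin{lemma}\label{lem:fields}
There are numbers $t_{i}$ as in {\rm (4)} with the following property. For every $t\in(0,1]$, there are $s$ with $|s|^{2}=t$ and,
for almost every $y\in K'$, a Hermitian norm $\|\cdot\|_{s,y}$ on $\C\oplus\C^{M}$ such that:
\begin{itemize}
\item[(i)] $|s|\,|(\lambda,v)|\leq C\|(\lambda,v)\|_{s,y}$.
\item[(ii)] For every $(\lambda,v)$, there is a continuous section $e$ of $T\Omega_{s,y}$ with
$|e-v-\lambda x|+|\db e|\leq C\|(\lambda,v)\|_{s,y}$.
\item[(iii)] $\int_{K'}\det(\|\cdot\|_{s,y}^{2}|_{\C^{M}})\,dy\leq Ct^{M}$ and $\int_{K'}\det\|\cdot\|_{s,y}^{2}\,dy\leq Ct^{M}\varpi(t)$.
\end{itemize}
\end{lemma}

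\begin{proof}
Every $Z$ is the zero set of a tuple of polynomials of degree at most $d$, and the tuples of a suitable fixed length form an affine space.
For an irreducible closed subvariety $B_{0}$ of this space, apply Theorem~\ref{thm:lambda} to the family $\{x;\,y+sx\in Z\}$ over
$B_{0}\times\C^{*}\times\C^{M}$. The resulting open set meets the general fiber of the projection to $B_{0}$.
By Noetherian induction on $B_{0}$, we get for every $Z$ a polynomial $\delta_{M}(s,y)\not\equiv0$ of bounded degree such that
the conclusion of the theorem holds, with a uniform constant, for all discs in $\{s\delta_{M}\neq0\}$.

Write $y_{0}=s$. For $j=M,\ldots,1$, let $\delta_{j-1}(y_{0},\ldots,y_{j-1})$ be the product of the leading coefficient and the discriminant,
with respect to $y_{j}$, of the square-free part of $y_{j}(y_{j}-1)\delta_{j}$. These nonzero polynomials have bounded degree. Put
$$
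U_{j}=\{(y_{0},\ldots,y_{j});\ y_{i}(y_{i}-1)\delta_{i}\neq0\text{ for all }i\leq j\},
$$
and let $U_{-1}$ be a point. The fibers of $U_{j}\to U_{j-1}$ are planes with boundedly many punctures, which move holomorphically without collision.
Let $\rho_{j}|dy_{j}|$ be their hyperbolic metrics, normalized so that $\D$ has density $1$ at the origin.
By the Gauss--Bonnet formula, the integral of $\rho_{j}^{2}$ over each fiber is bounded.

By S{\l}odkowski's theorem \cite{Sl}, a holomorphic motion over $\D$ of a subset of $\C$ extends to $\C$.
Hence a holomorphic disc in $U_{j-1}$ lifts to $U_{j}$ through any point above its center.
Given $(s,y)\in U_{M}$, take the universal covering of the fiber of $U_{j}\to U_{j-1}$ centered at $(y_{0},\ldots,y_{j})$,
and lift it to a disc in $U_{M}$ centered at $(s,y)$. Let $V_{j}=(\dot{s},\dot{y})$ be its derivative at $0$.
The matrix $(V_{0},\ldots,V_{M})$ is triangular, and its diagonal entries have moduli $1/\rho_{j}$.
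We define $\|\cdot\|_{s,y}$ by declaring the vectors $V_{j}/s$ to be orthonormal.

All coordinates of these discs omit $0$ and $1$. So $|V_{j}|\leq C$ by Landau's inequality, and (i) follows.
If $w$ is the field of Theorem~\ref{thm:lambda} for the $j$-th disc, then $e=\dot{y}/s+(\dot{s}/s)x+w(0,x)$ is tangent to $\Omega_{s,y}$.
This gives (ii) by linearity.

The two determinants in (iii) are $t^{M}\prod_{j\geq1}\rho_{j}^{2}$ and $t^{M+1}\prod_{j\geq0}\rho_{j}^{2}$.
We integrate in $y_{M},\ldots,y_{1}$ successively. It remains to find $s$ with $t\rho_{0}(s)^{2}\leq C\varpi(t)$.
Let the $t_{i}$ be the squared moduli of the nonzero punctures of $U_{0}$.
Some open sector of angle at least $c$ contains no puncture, and we take $s$ on its bisector.
Then the disc $\tau\mapsto se^{R\tau}$ lies in $U_{0}$ for $R=c'(1+\min_{i}|\log(t/t_{i})|)$, as it stays either in the sector or in an annulus without punctures.
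The Schwarz lemma gives $|s|\rho_{0}(s)\leq1/R$.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:affine}}
\step{1}
Choose $s$ by Lemma~\ref{lem:fields} and write $\Omega=\Omega_{s,y}$, $\Omega'=\Omega\cap\D_{1/2}^{M}$. For any density $\mu$ on $Z$,
\begin{equation}\label{eq:average}
\int_{Z\cap K}|\mu|\leq Ct^{-M}\int_{K'}dy\int_{\Omega'}|\mu|.
\end{equation}
We give $\Omega$ the metric $\omega/t$, which replaces $t\square$ by $\square$.
{\em Until the end of the proof, operators refer to this metric.} For small $t_{0}$, the bundle $\xi$ is trivial on $\Omega$, and its curvature form is $O(t)$.
For small $c_{0}$, all our densities can be computed on $\Omega'$ with Dirichlet conditions on $\Omega$.

Let $\langle\cdot,\cdot\rangle$ be the Levi form of $\phi$ at $y$. Subtracting the real part of a holomorphic polynomial from $\phi(y+sx)/t$,
we get a potential $\phi_{y}$ of $\omega/t$ and a holomorphic quadratic map $\Gamma$ such that
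\begin{equation}\label{eq:normal}
\Gamma(x)=x+O(|s|),\qquad\phi_{y}(x)=|\Gamma(x)|^{2}+O(t)\qquad\text{in }C^{2}(\D^{M}).
\end{equation}
These are K\"ahler normal coordinates. The weight $k\phi$ is gauge equivalent to $tk\phi_{y}$.
So (1) follows from \eqref{eq:BKN}, \eqref{eq:average} and Lemma~\ref{lem:smooth} with the parameter $tk$.

\step{2}
Let ${\mathcal T}=T\Omega$, embedded in $\Omega\times\C^{M}$ by $d\Gamma$. Let $H$ be the K\"ahler metric and $P$ the curvature form of $\xi$.
Then ${\mathcal L}=\square$ by \eqref{eq:BKN}. Put $\|v\|=\|(0,v)\|_{s,y}$ and $\|v\|_{0}=|s||v|$.
Hypothesis (a) of Proposition~\ref{prop:cancel} follows from \eqref{eq:normal}.
Hypothesis (b) follows from (ii), since the error $O(|s||v|)$ caused by $d\Gamma$ is absorbed by (i).
Now \eqref{eq:cancel}, \eqref{eq:average} and (iii) give (2).

For (3), add the Levi form of $\psi$ to $P$, and subtract from $\psi$ its affine part at $y$.
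Then $|\psi|\leq Ct\|\psi\|_{C^{2}}$ on $\Omega$. By \eqref{eq:BKN}, ${\mathcal L}=\square+R^{\psi}$ and ${\mathcal L}^{\psi}=\square^{\psi}$.
So \eqref{eq:cancel2} gives (3).

\step{3}
To use the dilation, we add one dimension to the bundle. Let $0<\epsilon\leq|s|$. Embed ${\mathcal T}={\mathcal O}\oplus T\Omega$ in $\Omega\times(\C\oplus\C^{M})$ by
$$
(\lambda,v)\longmapsto(\lambda,\,d\Gamma(v)+\epsilon\lambda\Gamma).
$$
Let $P$ be the curvature form of $\xi$ evaluated on $v$, and let $H$ be the metric
$$
e^{\epsilon^{2}\phi_{y}}\,|\lambda+\epsilon\,\partial\phi_{y}(v)|^{2}+|v|_{\omega/t}^{2}.
$$
We expand this expression, using \eqref{eq:normal} and $\epsilon^{2}\leq t$. It equals
$$
|\lambda|^{2}+|d\Gamma(v)+\epsilon\lambda\Gamma|^{2}+O\left(t\,(\epsilon|\lambda|+|v|)^{2}\right).
$$
So (a) holds with $\|(\lambda,u)\|_{0}=|s|\,|(\epsilon\lambda,u)|$.
Put $\|(\lambda,u)\|=\|(-\epsilon\lambda,u)\|_{s,y}$. If $e$ is the field given by (ii) for $(-\epsilon\lambda,u)$,
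the section $(\lambda,e)$ of ${\mathcal T}$ verifies (b) for the vector $(\lambda,u)$. Hence
\begin{equation}\label{eq:extra}
\int_{\Omega}|\trs[f({\mathcal L})]|\leq C\epsilon^{2}\det\|\cdot\|_{s,y}^{2}.
\end{equation}
By \eqref{eq:average} and (iii), (4) will follow if we prove that $\epsilon^{-2}\trs[f({\mathcal L})]\to\gamma_{t}$ on $\Omega'$ as $\epsilon\to0$.

\step{4}
Split ${\mathcal T}$ orthogonally by $(\lambda,v)\mapsto(\lambda+\epsilon\partial\phi_{y}(v),v)$.
A section of ${\mathcal S}$ becomes a pair $(u,u')$ of sections of $K_{\Omega}\otimes\xi\otimes\Lambda T\Omega$, the grading of $u'$ being reversed.
Since $i\partial\db\phi_{y}$ is the K\"ahler form, the operator $\db$ of ${\mathcal S}$ is
$$
(u,u')\longmapsto(\bar{\nabla}u,\,\bar{\nabla}u'-\epsilon Iu),\qquad Iu=\sum_{j}\bar{\vartheta}_{j}\otimes\iota(\vartheta_{j})u,
$$
where $\{\vartheta_{j}\}$ is a unitary coframe. Thus ${\mathcal L}$ is the member $\kappa=\epsilon^{2}$ of the family defined by the forms
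$$
\|\bar{\nabla}u\|^{2}+(R^{\xi}u,u)+\|\bar{\nabla}u'-\epsilon Iu\|_{\kappa}^{2}+(R^{\xi}u',u')_{\kappa}
$$
and the norms $\|u\|^{2}+\|u'\|_{\kappa}^{2}$, where the subscript indicates the weight $e^{\kappa\phi_{y}}$.
Let $\Xi(\epsilon,\kappa)$ be the corresponding supertrace density on $\Omega'$.
It is smooth by Lemma~\ref{lem:smooth}, it is even in $\epsilon$, and $\Xi(0,0)=0$.
The limit to be computed is therefore $\partial_{\kappa}\Xi+\frac{1}{2}\partial_{\epsilon}^{2}\Xi$ at $(0,0)$.

For $\epsilon=0$, \eqref{eq:BKN} gives $\Xi(0,\kappa)=\trs[f(\square)]-\trs[f(\square^{-\kappa\phi_{y}}+\kappa N)]$. Hence
\begin{equation}\label{eq:kappa}
\partial_{\kappa}\Xi(0,0)=\frac{1}{t}\frac{\partial\mu_{t}}{\partial k}(0)-\trs[Nf'(\square)].
\end{equation}
For $\kappa=0$, we use $|Iu|^{2}=\langle Nu,u\rangle$ and $\langle\bar{\nabla}u',Iu\rangle=\pm\langle\db u',u\rangle$, where the sign depends only on conventions.
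The operator is then
$$
\square\mp\epsilon S+\epsilon^{2}\begin{pmatrix}N&0\\0&0\end{pmatrix},
\qquad
S=\begin{pmatrix}0&\db\\ \db^{*}&0\end{pmatrix}.
$$
By Lemma~\ref{lem:smooth} we may regard $\epsilon$ and $\epsilon^{2}$ as independent parameters and treat the two perturbations separately.
By finite propagation speed, we may do so with the maximal complex on $Z$. There both perturbations are self-adjoint operators commuting with $\square$.
Since $S^{2}=\db\db^{*}\oplus\db^{*}\db$, we get
\begin{equation}\label{eq:eps}
\tfrac{1}{2}\partial_{\epsilon}^{2}\Xi(0,0)=\trs[Nf'(\square)]+\tfrac{1}{2}\trs[(\db\db^{*}-\db^{*}\db)f''(\square)].
\end{equation}
The sum of \eqref{eq:kappa} and \eqref{eq:eps} is $\gamma_{t}$. This proves (4). \qed

\section{Passage to singular varieties}\label{sect:5}

We return to the notation of Sect.~\ref{sect:1}. Bounded Lipschitz functions preserve the domains of the maximal $\db$ and of its adjoint,
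and have bounded commutators with both. By the usual energy estimate, $\square^{\psi}$ and $\square+R^{\psi}$ therefore have finite propagation speed for the ambient distance.
So for small $t$, the densities in Proposition~\ref{prop:affine} can be computed in any affine chart.
They do not change when a pluriharmonic function is added to the weight. In particular, $\mu_{t}(k)$ is defined on $X_{\rm reg}$ for all real $k\geq0$.

\begin{proposition}\label{prop:sing}
Proposition~\ref{prop:affine} holds for $X_{\rm reg}$ in place of $Z\cap K$, with constants independent of $X$.
Here $M$ is replaced by $M+1$, we take $k\geq0$, and $\psi$ stands for the local weights of a smooth metric on a line bundle on ${\bf P}^{M}$.
\end{proposition}

\begin{proof}
Cover ${\bf P}^{M}$ by compact sets $K$ in the standard charts $\C^{M}$, and fix a chart that meets $X$.
There is a polynomial $F$ of bounded degree which vanishes on the singular locus of $X\cap\C^{M}$ but not identically on $X\cap\C^{M}$;
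a suitable Jacobian minor of equations of degree at most $d$ will do. Put $X^{o}=\{z\in X\cap\C^{M};\,F(z)\neq0\}$.
The $\db$-equation for $L^{2}$ forms extends across analytic subsets of a manifold \cite[VIII, Lemma 7.3]{De}.
So we may use the maximal complex of $X^{o}$.

For $\alpha>0$, the map $z\mapsto(z,\alpha/F(z))$ identifies $X^{o}$ with a {\em smooth closed} subvariety $Z_{\alpha}\subset\C^{M+1}$ of bounded degree.
Apply Proposition~\ref{prop:affine} to $Z_{\alpha}$, the potential $\phi+|z_{M+1}|^{2}$ and the compact set $K\times\overline{\D}$.
On $X^{o}$, this potential is $\phi_{\alpha}=\phi+\alpha^{2}|F|^{-2}$. Every compact subset of $X^{o}\cap K$ is mapped into $K\times\overline{\D}$ for small $\alpha$.
Along a sequence $\alpha\to0$, the numbers $t_{i}$ converge in $[0,\infty]$, and we keep the limits in $(0,\infty)$.
By Fatou's lemma, it suffices to prove that the densities converge on compact subsets of $X^{o}$.

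The integrand of the $L^{2}$-norm of an $(n,q)$-form decreases when the K\"ahler metric increases \cite[VIII, Lemma 6.3]{De}.
Also $e^{-k\phi_{\alpha}}\leq e^{-k\phi}$. Let $J_{\alpha}$ be the positive bundle endomorphism which maps the $L^{2}$-space for $\phi_{\alpha}$
isometrically onto that for $\phi$. Then $J_{\alpha}\leq1$, and $J_{\alpha}\to1$ smoothly on compact sets.
Let ${\mathcal G}_{\alpha}$ and ${\mathcal G}$ be the graphs of the maximal $\db$ in these spaces.
If $v\in{\mathcal G}$, then $v\in{\mathcal G}_{\alpha}$, and $J_{\alpha}v\to v$ by dominated convergence.
Conversely, a weak limit of elements of $J_{\alpha}{\mathcal G}_{\alpha}$ lies in ${\mathcal G}$, since the equation passes to the limit in distributions.
Hence the orthogonal projections onto $J_{\alpha}{\mathcal G}_{\alpha}$ converge strongly to that onto ${\mathcal G}$.

The diagonal entries of this projection are $(1+\db^{*}\db)^{-1}$ and $1-(1+\db\db^{*})^{-1}$, and their difference is $(1+\square)^{-1}$.
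So the Laplacians converge in the strong resolvent sense. This remains true after adding the endomorphisms $R^{\psi}$, which are uniformly bounded and converge pointwise.
Consequently, Schwartz functions of these operators converge strongly.
By interior elliptic estimates their kernels are bounded in $C^{\infty}$ on compact sets, and so they converge there.
Finally, the bounds (1) on all derivatives in $k$ imply, by interpolation, that these derivatives converge in $L^{1}$ on compact sets as well.
\end{proof}

There is an admissible $f$ with $f\geq0$ on $[0,\infty)$ and $f\geq1$ on $[0,1]$. For this $f$, part (1) shows that $\square$ has discrete spectrum and that
\begin{equation}\label{eq:weyl}
\#\{\text{eigenvalues of }\square\text{ not exceeding }\lambda\}\leq C(1+\lambda)^{M+1}.
\end{equation}
The same holds for each $\xi(k)$. So $\chi(0),\ldots,\chi(n)$, and hence $a$, are bounded independently of $X$.

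\section{Asymptotic behavior of heat supertraces}\label{sect:6}

\subsection{Reduction to admissible functions}\label{subsect:6.1}
Insert a dyadic partition of unity in $e^{-\lambda}=(4\pi)^{-1/2}\int e^{-u^{2}/4}\cos(u\sqrt{\lambda})\,du$. We get
\begin{equation}\label{eq:dyadic}
e^{-\lambda}=\sum_{j\geq0}f_{j}(4^{j}\lambda),
\end{equation}
where the $f_{j}$ are admissible and every $C^{i}$-norm of the corresponding $\varphi_{j}$ is $O(e^{-c4^{j}})$.
By \eqref{eq:weyl}, the terms with $4^{j}t>t_{0}$ contribute $O(t^{i})$, for every $i$, to each trace and trace norm considered below.
To the other terms we apply Proposition~\ref{prop:sing} at time $4^{j}t$. Note that $\varpi(4^{j}t)\leq C(1+j)^{2}\varpi(t)$,
and that $t\leq C\varpi(t)$ on $(0,1]$ because $t_{1}=1$.

\subsection{Proof of Theorem~\ref{thm:main}}
Let $f$ be admissible and $t\leq t_{0}$. Put $I(k)=\int_{X_{\rm reg}}{\rm Tr}\,\mu_{t}(k)$.
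For an integer $k\geq0$, this is the supertrace of $f(t\square)$ for the bundle $\xi(k)$. So $I(k)=f(0)\chi(k)$ by the McKean--Singer formula.
The function $I-f(0)\chi$ thus vanishes at $0,1,\ldots,M+2$. Since $\deg\chi\leq M$, its derivative of order $M+3$ is $O(t^{2})$ on $[0,M+2]$ by (1).
Rolle's theorem gives
$$
I'(0)=f(0)\,a+O(t^{2}).
$$
For each positive eigenvalue, $\db$ maps the coexact eigenforms of degree $q-1$ isomorphically to the exact ones of degree $q$. Therefore
$$
\tfrac{1}{2}\Trs[(\db\db^{*}-\db^{*}\db)f''(t\square)]=\Trs[N\square f''(t\square)].
$$
Integrating $\gamma_{t}$ and using (4), we obtain
\begin{equation}\label{eq:key}
\left|\Trs[N\,t\square f''(t\square)]+f(0)\,\frac{a}{t}\right|\leq C\varpi(t).
\end{equation}
The expression inside the absolute value takes the same value for $f_{j}(4^{j}\,\cdot\,)$ at time $t$ as for $f_{j}$ at time $4^{j}t$, up to the factor $4^{j}$.
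So by Sect.~\ref{subsect:6.1}, \eqref{eq:key} holds for $f(\lambda)=e^{-\lambda}$ and $0<t\leq1$.
For this $f$ the expression is $-t\theta'(t)+a/t$, and \eqref{eq:main} is proved.

The integral of $\varpi(t)\,dt/t$ over $(0,1]$ is at most $\pi$ times the number of the $t_{i}$, and $\theta(1)+a$ is bounded by \eqref{eq:weyl}.
This gives the uniform bounds. For fixed $X$, we have $\varpi(t)=O((\log t)^{-2})$ as $t\to0$, which gives the last assertion. \qed

\begin{proof}[Proof of Corollary~\ref{cor:zeta}]
Put $r(t)=\theta(t)+a/t-b$. Integrating by parts in the Mellin transform, we get
$$
\Gamma(s+1)\zeta(s)=-\frac{as}{s-1}+b-\theta(\infty)+\int_{0}^{1}(1-t^{s})\,r'(t)\,dt+sE(s),
$$
where $E$ is entire. For ${\rm Re}\,s\geq0$, the integral is dominated by $C\int_{0}^{\infty}\min(|s|u,2)(1+u^{2})^{-1}du$,
which is $O(|s|\log(1/|s|))$ as $s\to0$. This proves the assertions about $\zeta$.
The formula for $\log\tau_{t}$ follows by integrating the expansion of $\theta$.
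\end{proof}

\subsection{Proof of Theorem~\ref{thm:index}}
Assertion (1) follows from part (2) of Proposition~\ref{prop:sing} and Sect.~\ref{subsect:6.1}.
For (2), take $\psi=k\phi$ in part (3) of the proposition. Since $R^{\psi}=kN$, we get
$\Trs[f(t(\square+kN))]=f(0)\chi(k)+O(t)$ for admissible $f$. We conclude by \eqref{eq:dyadic}. \qed

\subsection{Proof of Theorem~\ref{thm:quillen}}
Join the two pairs of metrics by a linear path with parameter $u$. The preceding estimates are uniform in $u$.
The Hilbert complex is fixed, and only its inner product varies. Its logarithmic derivative is the bounded endomorphism
$$
A_{u}=h_{u}^{-1}\dot{h}_{u}-R^{\psi},\qquad\text{where }\omega'-\omega=i\partial\db\psi,\quad\psi\in C^{\infty}({\bf P}^{M}).
$$
For an analytic branch $\lambda$ of positive eigenvalues with a unit coexact eigenform $v$, perturbation theory gives
$\dot{\lambda}/\lambda=(A_{u}\db v,\db v)/\lambda-(A_{u}v,v)$. Summing with the help of \eqref{eq:weyl} and adding the variation of the $L^{2}$-metric,
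we get, as in \cite{RS} and \cite{BGS},
\begin{equation}\label{eq:variation}
\frac{\partial}{\partial u}\log\|\cdot\|_{t}^{2}=\Trs[A_{u}e^{-t\square}].
\end{equation}

(1) The contribution of $h_{u}^{-1}\dot{h}_{u}$ is bounded by Theorem~\ref{thm:index}~(1).
For that of $R^{\psi}$, apply part (3) of Proposition~\ref{prop:sing} to $\kappa\psi$.
Since $\Trs[f(t\square^{\kappa\psi})]=f(0)\chi(0)$, we get
$$
\left|\Trs[f(t(\square+\kappa R^{\psi}))]-\Trs[f(t\square)]\right|\leq Ct|\kappa|.
$$
Letting $\kappa\to0$, we find $|\Trs[R^{\psi}f'(t\square)]|\leq C$. By \eqref{eq:dyadic}, the right hand side of \eqref{eq:variation} is bounded.
The independence of $b$ and $\zeta(0)$ now follows from Corollary~\ref{cor:zeta}.

(2) By finite propagation speed and the local index theorem \cite{Pat}, \cite{Ge}, the density $\trs[e^{-t\square}]$ converges on compact subsets of $X_{\rm reg}$
to the top degree part of ${\rm Td}(TX,\omega)\,{\rm ch}(K_{X},\omega)\,e^{iR(h_{u})/2\pi}$.
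Its mass is bounded, and $A_{u}$ is continuous on $X$ and vanishes on ${\rm Sing}\,X$.
So we may pass to the limit in \eqref{eq:variation} and integrate in $u$.

(3) By (2), we may assume that $h_{\xi}$ is constant in a holomorphic frame near each singular point.
By finite propagation speed and Sect.~\ref{subsect:6.1}, a neighborhood of ${\rm Sing}\,X$ then contributes $O(t^{i})$, for every $i$,
to $\theta_{\xi}(t)-{\rm rk}(\xi)\,\theta_{{\mathcal O}_{X}}(t)$. The complement contributes an expansion in integral powers of $t$.
By Theorem~\ref{thm:main}, no power below $t^{-1}$ occurs. Integrating, we get the assertion. \qed

\section{Examples and questions}\label{sect:7}

\begin{example}\label{ex:node}
Let ${\mathcal Z}=\{x_{1}x_{2}=b\}$ and $g(\tau)=e^{-u(1+\tau/2)}$, where $u\gg1$.
At $\tau=0$, the tangency in Theorem~\ref{thm:lambda} means $w_{1}/x_{1}+w_{2}/x_{2}=-u/2$ on the curve.
Comparing the two points $\pm(e^{-u/2},e^{-u/2})$, we see that the Lipschitz constant of $w$ is at least $cu$.
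On the other hand, $w=\frac{1}{2}(x_{1}\log|x_{1}|,x_{2}\log|x_{2}|)$ satisfies this equation and has bounded $\db w$.
The gain of the factor $u$ replaces the volume form $|db|^{2}/|b|^{2}$ by the Poincar\'e form $|db|^{2}/(|b|\log|b|)^{2}$.
This is what makes the right hand side of \eqref{eq:main} integrable.
\end{example}

\begin{example}
Let $n=1$ and let $(\xi,h_{\xi})$ be trivial. Then $-\theta(t)$ is the scalar heat trace and $a=\deg X$.
Let $g$ be the genus of the normalization and let $m_{i}$ be the multiplicities of the local branches of $X$ at its singular points.
The expansion of Br\"uning--Lesch \cite{BL} gives
$$
b=\frac{g-1}{3}-\frac{1}{12}\sum_{i}\Bigl(m_{i}+\frac{1}{m_{i}}-2\Bigr).
$$
Thus $b$ sees the singularities, whereas $a$ can be computed on a resolution.
\end{example}

\begin{question}
Is there an integer $\nu$ such that the remainder of $\log\tau_{t}$ in Corollary~\ref{cor:zeta} equals $\nu\log(-\log t)+c+o(1)$?
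This is the shape of Yoshikawa's expansion \cite{Y1}, \cite{Y2}, and the constant $c$ would define the analytic torsion of $X$.
\end{question}

\begin{question}
By Theorem~\ref{thm:index}~(1), the measures $\trs[e^{-t\square}]$ are weakly relatively compact as $t\to0$.
Every limit is the classical index density plus a measure on ${\rm Sing}\,X$. Is the limit unique when $\dim{\rm Sing}\,X>0$?
\end{question}

\begin{question}
Is $b$ always rational? Can it be computed from the degenerations of $X$ to the normal cones of its strata?
\end{question}

\begin{thebibliography}{99}
\bibitem{AG} P. Albin, J. Gell-Redman, {\em The index formula for families of Dirac type operators on pseudomanifolds}, arXiv:1712.08513.
\bibitem{BP} F. Bei, P. Piazza, {\em On analytic Todd classes of singular varieties}, arXiv:1904.06917.
\bibitem{BR} L. Bers, H. L. Royden, {\em Holomorphic families of injections}, Acta Math. {\bf 157} (1986).
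\bibitem{BN} G. Binyamini, D. Novikov, {\em Complex cellular structures}, Ann. of Math. {\bf 190} (2019).
\bibitem{Bi} J.-M. Bismut, {\em Quillen metrics and singular fibres in arbitrary relative dimension}, J. Algebraic Geom. {\bf 6} (1997).
\bibitem{BGS} J.-M. Bismut, H. Gillet, C. Soul\'e, {\em Analytic torsion and holomorphic determinant bundles I, II, III}, Comm. Math. Phys. {\bf 115} (1988).
\bibitem{Bo} J. M. Boardman, {\em Singularities of differentiable maps}, Publ. Math. IHES {\bf 33} (1967).
\bibitem{BL} J. Br\"uning, M. Lesch, {\em On the spectral geometry of algebraic curves}, J. Reine Angew. Math. {\bf 474} (1996).
\bibitem{Ch} J. Cheeger, {\em Spectral geometry of singular Riemannian spaces}, J. Differential Geom. {\bf 18} (1983).
\bibitem{De} J.-P. Demailly, {\em Complex Analytic and Differential Geometry}, online book (2012).
\bibitem{Ge} E. Getzler, {\em A short proof of the local Atiyah--Singer index theorem}, Topology {\bf 25} (1986).
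\bibitem{Ha} I. Halupczok, {\em Non-Archimedean Whitney stratifications}, Proc. London Math. Soc. {\bf 109} (2014).
\bibitem{LT} P. Li, G. Tian, {\em On the heat kernel of the Bergmann metric on algebraic varieties}, J. Amer. Math. Soc. {\bf 8} (1995).
\bibitem{Lo} J. Lott, {\em A Dolbeault--Hilbert complex for a variety with isolated singular points}, arXiv:1904.07744.
\bibitem{Mo} T. Mostowski, {\em Lipschitz equisingularity}, Dissertationes Math. {\bf 243} (1985).
\bibitem{PS} W. Pardon, M. Stern, {\em $L^{2}$-$\bar{\partial}$-cohomology of complex projective varieties}, J. Amer. Math. Soc. {\bf 4} (1991).
\bibitem{Pa} A. Parusi\'nski, {\em Lipschitz stratification of subanalytic sets}, Ann. Sci. \'Ecole Norm. Sup. {\bf 27} (1994).
\bibitem{Pat} V. K. Patodi, {\em An analytic proof of Riemann--Roch--Hirzebruch theorem for Kaehler manifolds}, J. Differential Geom. {\bf 5} (1971).
\bibitem{RS} D. B. Ray, I. M. Singer, {\em Analytic torsion for complex manifolds}, Ann. of Math. {\bf 98} (1973).
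\bibitem{Ru} J. Ruppenthal, {\em $L^{2}$-theory for the $\bar{\partial}$-operator on compact complex spaces}, Duke Math. J. {\bf 163} (2014).
\bibitem{Sl} Z. S{\l}odkowski, {\em Holomorphic motions and polynomial hulls}, Proc. Amer. Math. Soc. {\bf 111} (1991).
\bibitem{Y1} K.-I. Yoshikawa, {\em Singularities and analytic torsion}, arXiv:1007.2835.
\bibitem{Y2} K.-I. Yoshikawa, {\em On the behavior of analytic torsion for twisted canonical bundles under degenerations}, arXiv:2602.14797.
\end{thebibliography}

\end{document}
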